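# Deformation classification of real non-singular cubic fourfolds with a marked line, and real lines on cubics of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, on a real non-singular cubic hypersurface $X$ of any dimension $n\ge3$, two real lines belong to the same component of the real Fano variety if and only if they are homologous modulo 2 in $X_{\mathbb R}$. We also determine all the homology classes that occur. For $n=4$ we compute the monodromy action on these components. As a result, real non-singular cubic fourfolds with a marked real line form 635 deformation classes, or 417 if mirror images are identified.

> *La mathématique est l'art de donner le même nom à des choses différentes.*
> H. Poincaré, *Science et méthode*

## 1. Introduction

### 1.1. Sketch of principal results

Marking a real line refines the deformation classification of real cubics. For surfaces the refined answer goes back to B. Segre. For threefolds, Finashin and Kharlamov [FK4] showed that Krasnov's 9 classes of cubics [Kr1] give rise to 18 classes of pairs $(X,l)$. They told these classes apart by means of the plane quintic attached to $l$, an invariant specific to dimension 3.

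We use instead the class of $l_{\mathbb R}$ in $H_1(X_{\mathbb R};\mathbb Z/2)$, which works in every dimension $n\ge3$. Let this group have rank $k+1$. Theorem 2.1.1 says that the class of $l_{\mathbb R}$ determines the component of the real Fano variety containing $l$. One component is distinguished, and the others are labelled by the two-element subsets of a $(k+1)$-element set $E$. Thus, in all dimensions, the pairs $(X,l)$ are classified by the class of $X$ and an orbit of a permutation group of $E$.

We then find this group for all real cubic fourfolds (Theorem 2.3.1). Dimension 4 is the highest in which a deformation classification of the cubics themselves is available. Its 75 coarse and 93 pure classes [FK1], [FK5] give rise to **417 coarse and 635 pure classes of pairs** (Theorem 2.3.2).

### 1.2. Main tools and constructions

The topology of real Fano varieties was determined by Krasnov for $n=3$ [Kr2] and $n=4$ [Kr3], [Kr4]. So, in these dimensions, we do not claim the number of components as new. Our concern is their homological labelling and their monodromy.

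We count the components through the Galkin–Shinder relation [GS] between the Fano variety and the Hilbert square. That relation, and the decomposition of the real Hilbert square used below, were applied to total Betti numbers by Kharlamov and Răsdeaconu [KR]. The set $E$ comes from nodal degenerations and their quadrocubics, a tool taken from [Kr2] and [FK4].

For fourfolds we rely on the real period map of [FK2]. The main step is an identification of $E$ with the set of fixed curves of a non-symplectic involution on a K3 surface. The configurations of such curves are known from Nikulin [N2] and Alexeev–Nikulin [AN], and similar permutation groups were computed by Itenberg [I] for ovals of plane sextics. We derive the groups we need directly, quoting Vinberg–Kaplinskaya [VK] in one case.

### 1.3. Structure of the paper

The results are stated in Section 2. Sections 3 and 4 treat arbitrary dimension. Sections 5 and 6 translate the monodromy of fourfolds into the language of K3 surfaces, and Section 7 computes it. Section 8 contains the final count.

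### 1.4. Conventions

Varieties are identified with their complex point sets, and $X_{\mathbb R}$ denotes the real locus. Homology has $\mathbb Z/2$ coefficients unless stated otherwise. *Pure* deformation equivalence allows paths of real non-singular cubics, with their marked lines. *Coarse* equivalence allows, in addition, real projective transformations. An object is *chiral* if it is not purely equivalent to its mirror image.

The Fano scheme $F(X)$ of lines on a cubic $X\subset\mathbb P^{n+1}$ is smooth of dimension $2n-4$ at every line that avoids the singular points [AK]. Hence such real lines persist under real perturbations, and $F_{\mathbb R}(X)$ varies in a locally trivial way along deformations.

## 2. Classes of lines and statement of the results

### 2.1. The class of a line

Let $X$ be a real non-singular cubic of dimension $n\ge3$, and let $a\in H^1(X_{\mathbb R})$ be the hyperplane class. The real loci of the plane sections of $X$, counted with multiplicities, all realize one class $o\in H_1(X_{\mathbb R})$, and $a(o)=1$. Put
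$$V=\ker a\subset H_1(X_{\mathbb R}),\qquad k=\dim V,\qquad \lambda(l)=[l_{\mathbb R}]+o\in V.$$
Let $\mathcal L\subset V$ be the set of classes $\lambda(l)$ of real lines.

A *ball* in $V$ is a set $\{0,\ u_i,\ u_i+u_j\}$, where $u_1,\dots,u_k$ is a basis. Let $e_1,\dots,e_k$ be the dual basis and $e_0=e_1+\dots+e_k$. The map $x\mapsto\{i: e_i(x)=1\}$ identifies $V$ with the group of even subsets of $\{0,\dots,k\}$. The ball then consists of the empty set and the two-element subsets.

The function $\sum_{i\in I}e_i$ is non-zero at $|I|(k+1-|I|)$ points of the ball. So, for $k\ge2$, the set $E=\{e_0,\dots,e_k\}$ depends only on the ball: it consists of the linear functions that are non-zero at exactly $k$ of its points.

**2.1.1. Theorem.** *For every real non-singular cubic $X$ of dimension $n\ge3$:*

1. *two real lines lie in the same component of $F_{\mathbb R}(X)$ if and only if they have the same class $\lambda$;*
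2. *$\mathcal L$ is a ball.*

For $k\ge2$, let $G$ and $G^0$ be the groups of permutations of $E$ induced by coarse and by pure monodromy, respectively.

**2.1.2. Corollary.** *Over a given coarse (resp. pure) class of $X$, there is exactly one class of pairs $(X,l)$ with $\lambda(l)=0$. There is no other class if $k=0$, and one other class if $k=1$. If $k\ge2$, the other classes are in bijection with the orbits of $G$ (resp. $G^0$) on two-element subsets of $E$.* □

### 2.2. Real cubic fourfolds [FK1], [FK3], [FK5]

Let $n=4$. Denote by $M\subset H^4(X;\mathbb Z)$ the primitive lattice and by $M_\pm\subset M$ the eigenlattices of complex conjugation. Each of $M_\pm$ is even and has one negative square.

The lattice $S=M_-(-1)$ has rank $r$ and discriminant group $(\mathbb Z/2)^d$. Put $\delta=0$ if its discriminant quadratic form is integer-valued, and $\delta=1$ otherwise. The triple $(r,d,\delta)$ determines both $S$ and the coarse class of $X$. With
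$$g=\tfrac12(22-r-d),\qquad k=\tfrac12(r-d),$$
one has $X_{\mathbb R}=\mathbb{RP}^4\,\#\,g(S^2\times S^2)\,\#\,k(S^1\times S^3)$. The only exception is one class with $k=0$, for which $X_{\mathbb R}=\mathbb{RP}^4\sqcup S^4$. So $k$ has the same meaning as in 2.1.

We denote the class by $(g,k)$ if $\delta=1$ and by $(g,k)_I$ if $\delta=0$. There are 13 classes with $k=0$ and 13 with $k=1$. The other 49 are those appearing in Table 1. A class is chiral if and only if $k\ge5$ and it is none of $(0,5)$, $(0,6)$, $(0,7)$, $(2,5)_I$.

### 2.3. The classification

**2.3.1. Theorem.** *Let $X$ be a real non-singular cubic fourfold with $k\ge2$. Then $G^0=G$, and for a suitable numbering of $E$ the following holds.*

1. *Let $g\ge2$. If $g=2$, or if $g\le4$ and $k\le3$, then $G$ is generated by the involution that fixes $e_0$ and sends $e_i$ to $e_{k+1-i}$. Otherwise $G$ is trivial.*
2. *Let $g=1$. For the class $(1,4)_I$, the group $G=\mathfrak S_3$ permutes three elements of $E$ and fixes the other two. In the other cases $G$ fixes $e_0$ and acts on the remaining indices $i\in\mathbb Z/k$ by all maps $i\mapsto\pm i+t$ with $t\in\mu\mathbb Z/k\mathbb Z$. Here $\mu=2$ for $(1,8)_I$, $\mu=3$ for $(1,9)$, and $\mu=1$ otherwise.*
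3. *Let $g=0$. Then $G=\mathfrak S_{k+1}$, with two exceptions. For $(0,9)$, the group $G=\mathfrak S_5$ acts as on the vertices of the Petersen graph. For $(0,3)_I$, the group $G=\mathfrak S_3$ fixes one element of $E$.*

**2.3.2. Theorem.** *Real non-singular cubic fourfolds with a marked real line form 417 coarse and 635 pure deformation classes. A pair $(X,l)$ is chiral if and only if $X$ is. For $k\ge2$, the number of coarse classes of pairs over each class of $X$ is given in Table 1.*

**Table 1.** Entries in brackets refer to the classes $(g,k)_I$.

| $k\backslash g$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | total |
|---|---|---|---|---|---|---|---|---|---|
| 2 | 2 | 3 | 3 | 3 [3] | 3 | 4 | 4 | [4] | 29 |
| 3 | 2 [3] | 3 | 5 | 5 | 5 [5] | 7 | 7 | | 42 |
| 4 | 2 | 4 [5] | 7 | 11 | 11 | 11 [11] | 11 | | 73 |
| 5 | 2 | 4 | 10 [10] | 16 | 16 | 16 | [16] | | 90 |
| 6 | 2 | 5 | 13 | [22] | | | | | 42 |
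| 7 | 2 | 5 | 17 | | | | | | 24 |
| 8 | 2 | 6 [9] | 21 | | | | | | 38 |
| 9 | 3 | 11 | [26] | | | | | | 40 |

## 3. Real Fano components via the Hilbert square

### 3.1. The second homology of the real Hilbert square

Put $Y=X_{\mathbb R}$ and $b_i=b_i(Y)$. Let $W$ be the real locus of the Hilbert square $X^{[2]}$. Assigning to a subscheme the line that it spans gives a map $\tau\colon W\to\mathrm{Gr}$ to the Grassmannian of real lines.

Let $W'\subset W$ consist of the non-reduced subschemes and the pairs of conjugate imaginary points. Then $W/W'=Y^{(2)}/\Delta$, where $\Delta$ is the diagonal of the symmetric square. Lifting relative cycles to $Y\times Y$ defines a transfer $H_2(W)\to H_2(Y^{(2)},\Delta)\to H_2(Y\times Y)$.

**3.1.1. Lemma.** *The map $\tau_*$ and the transfer give an isomorphism $H_2(W)\cong H_2(\mathrm{Gr})\oplus H_2(Y\times Y)^{\mathrm{sym}}$.*

*Proof.* Let $w$ be the generator of $H^1(B\mathbb Z/2)$. The space $W'$ is a manifold with boundary whose interior is $(X\smallsetminus Y)/\mathrm{conj}$. The equivariant Euler class of the normal bundle of $Y$ in $X$ is monic of degree $n$ in $w$, so it is not a zero divisor. Hence the Gysin map is injective, and $H^i_{\mathbb Z/2}(X)\to H^i(W')$ is bijective for $i<n$.

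The same applies to $\mathbb P^{n+1}$, and $(\mathbb P^{n+1}\smallsetminus\mathbb{RP}^{n+1})/\mathrm{conj}$ is a disc bundle over $\mathrm{Gr}$. By the Lefschetz theorem, $\tau|_{W'}$ therefore induces isomorphisms in degrees $\le2$. The exact sequence of $(W,W')$ gives $H_2(W)=H_2(\mathrm{Gr})\oplus H_2(Y^{(2)},\Delta)$.

The transfer sends a product of cycles to $\alpha\otimes\beta+\beta\otimes\alpha$, and the symmetric square of a loop $\gamma$ to $\gamma\otimes\gamma$. So it maps $H_2(Y^{(2)},\Delta)$ onto the space of symmetric tensors, whose dimension is $b_0b_2+\binom{b_1}2+b_1$. It remains to compare dimensions.

We have $H^*(Y^{(2)},\Delta)=H^*_{\mathbb Z/2}(Y\times Y,\Delta)$. Fix a homogeneous basis of $H^*(Y)$. By Steenrod's theorem, $H^*_{\mathbb Z/2}(Y\times Y)$ has a basis formed by the transfers of $x\otimes y$, for unordered pairs $x\ne y$, and the classes $w^i(x\otimes x)$. Restriction to $\Delta$ kills the former and sends the latter to the independent classes $w^i\sum_j w^{\deg x-j}Sq^jx$. Its cokernel in degree 1 has dimension $b_1$, and its kernel in degree 2 has dimension $b_0b_2+\binom{b_1}2$. These add up to the required number. □

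### 3.2. An interpolation property

**3.2.1. Proposition.** *The map $\lambda\colon\pi_0F_{\mathbb R}(X)\to\mathcal L$ is bijective. Every function $\mathcal L\to\mathbb Z/2$ extends to a unique polynomial function of degree $\le2$ on $V$. In particular, $|\mathcal L|=1+\binom{k+1}2$ and $\mathcal L$ spans $V$.*

*Proof.* Let $Z\subset X^{[2]}$ consist of the subschemes whose line lies in $X$. It is a bundle over $F(X)$ with fibres $l^{[2]}\cong\mathbb P^2$, and it is smooth of codimension 2.

Restrict the cubic form to the line of a subscheme and divide it by the quadratic equation of that subscheme. This presents $Z$ as the zero scheme of a section of a rank 2 bundle, whose restriction to $l^{[2]}$ is $\mathcal O(-1)^{\oplus2}$. Hence the normal bundle of $Z_{\mathbb R}$ has $w_2\ne0$ on each $l^{[2]}_{\mathbb R}$. So the part of $Z_{\mathbb R}$ over a component of $F_{\mathbb R}(X)$ has intersection number 1 with $l^{[2]}_{\mathbb R}$ if $l$ lies in this component, and 0 otherwise.

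Thus the classes $[l^{[2]}_{\mathbb R}]$, one for each component, are linearly independent. Under the isomorphism of Lemma 3.1.1 they become $(0,[l_{\mathbb R}]\otimes[l_{\mathbb R}])$. Consequently every function on $\pi_0F_{\mathbb R}(X)$ is a polynomial of degree $\le2$ in $\lambda(l)$. In particular, $\lambda$ is injective.

The space of such polynomial functions has dimension $1+\binom{k+1}2$, so it remains to count the components. By [GS],
$$[X^{[2]}]=[\mathbb P^n][X]+[\mathbb A^2][F(X)]$$
in the Grothendieck ring of real varieties. Apply the virtual Poincaré polynomial [MP] and take the terms of degree 2. This gives $b_2(W)=b_0+b_1+b_2+b_0(F_{\mathbb R})$. Since $b_2(\mathrm{Gr})=2$, Lemma 3.1.1 yields
$$b_0(F_{\mathbb R})=1+\binom{b_1}2+(b_0-1)(b_2-1).$$
The last term vanishes, because a disconnected real cubic is $\mathbb{RP}^n\sqcup S^n$. Finally, $b_1=k+1$. □

## 4. Nodal degenerations

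### 4.1. Lines on a one-nodal cubic

Every deformation class has a one-nodal cubic on its boundary. So we may take for $X$ a small perturbation of $X_0=\{vh_2+h_3=0\}$, with node $s$. Here $h_2,h_3$ are forms of degrees 2 and 3 on $\mathbb P^n$. The quadric $Q=\{h_2=0\}$ and the *quadrocubic* $A=\{h_2=h_3=0\}$ are non-singular. Let $B$ be the bilinear form of $h_2$, and let $A^1,\dots,A^m$ be the components of $A_{\mathbb R}$.

We choose signs so that $X$ has the local model $h_2=-\varepsilon$. If $h_2$ has $q$ negative squares, the real vanishing sphere is $S^{q-1}$. The specialization map $H_1(X_{\mathbb R})\to H_1(X_{0\mathbb R})$ is injective, unless this sphere is a circle with non-zero class $\nu\in V$. In that case the kernel is $\{0,\nu\}$. We use the notation $o$ and $\lambda$ on $X_0$ as well.

The lines through $s$ are the lines $l_x$, $x\in A$. For $x\in A^i$ their class $\lambda_i$ depends only on $i$.

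Any other real line $l\subset X_0$ spans a plane with $s$. If this plane lies in $X_0$, then $\lambda(l)$ is one of the $\lambda_i$. Otherwise the plane cuts out $l+l_x+l_y$. Then $\lambda(l)=\lambda_i+\lambda_j$ if $x\in A^i$ and $y\in A^j$, while $\lambda(l)=0$ if $x$ and $y$ are conjugate imaginary.

Conversely, a secant $xy$ of $A$ with $B(x,y)\ne0$ lifts to a line $l_{xy}\subset X_0$ that avoids $s$ and so persists on $X$. Such secants exist for all $i,j$, including $i=j$, because each $A^i$ is Zariski dense in $A$. Finally, by compactness, every element of $\mathcal L$ specializes to the class of a real line of $X_0$.

### 4.2. Injective specialization

**4.2.1. Lemma.** *If the specialization map is injective, then $\mathcal L$ is a ball.*

*Proof.* If $m=0$, then $\mathcal L=\{0\}$ and $k=0$. Otherwise put $\Lambda=\{\lambda_1,\dots,\lambda_m\}$. By 4.1,
$$\Lambda+\Lambda\ \subset\ \mathcal L\ \subset\ \Lambda\cup(\Lambda+\Lambda).$$
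By Proposition 3.2.1 it suffices to find a ball inside $\mathcal L$. Let $V'$ be the span of $\Lambda+\Lambda$. If $V'=V$, a basis chosen among the vectors $\lambda_1+\lambda_i$ gives such a ball.

If $V'\ne V$, then $\mathcal L\smallsetminus V'\subset\Lambda$ lies in a single coset of $V'$. As $\mathcal L$ spans $V$, the subspace $V'$ is the kernel of a linear function $e$. The set $\mathcal L\smallsetminus V'$ also spans $V$. Indeed, if a linear function $e'\neq0$ vanished on it, the non-zero function $ee'$ would vanish on $\mathcal L$, contrary to Proposition 3.2.1. Any basis contained in $\mathcal L\smallsetminus V'$ now gives a ball inside $\mathcal L$. □

We call a real vanishing sphere of dimension $n-1$ a *neck*. Intersection with a neck is a linear function on $V$.

**4.2.2. Lemma.** *Let $k\ge2$, and let $X$ be a perturbation of a real cubic with at most five nodes. Then the necks of this perturbation define pairwise distinct elements of $E$.*

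*Proof.* No three nodes are collinear, so the nodes impose independent conditions on cubics and can be smoothed independently.

Keep only one node, which gives a neck with function $e$. The specialization map is bijective, and $m>0$ since $k>0$. A plane section can be moved off the neck, while a line through $s$ passes once from one half-cone to the other. So $e=1$ on $\Lambda$. We are in the second case of the preceding proof, and $e$ is non-zero on exactly $k$ points of $\mathcal L$. Thus $e\in E$.

Now keep two nodes, whose necks give functions $e$ and $e'$. If $e=e'$, the lines of $k$ different classes meet both necks. All of them then specialize to the line joining the two nodes. Collapsing two spheres of dimension $\ge2$ is injective on $H_1$, so $k\le1$, a contradiction. □

### 4.3. Vanishing circles

**4.3.1. Lemma.** *Let $n\ge4$, and let the real vanishing sphere be a circle with class $\nu\ne0$. Then $\mathcal L$ is a ball, and $\nu\in\mathcal L$ unless $k=3$.*

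*Proof.* Here $h_2$ has signature $(n-1,2)$. The regions $\Omega_\pm=\{\pm h_2>0\}\subset\mathbb{RP}^n$ retract onto $\mathbb{RP}^{n-2}$ and $\mathbb{RP}^1$. Choose real lines $\ell_\pm\subset\Omega_\pm$.

*Step 1: $k=m$.* The manifold $X^\circ=X_{0\mathbb R}\smallsetminus s$ is diffeomorphic to the complement of the vanishing circle, so $H_1(X^\circ)=H_1(X_{\mathbb R})$. Projection from $s$ shows that $X^\circ$ consists of copies of $\Omega_+$ and $\Omega_-$, separated by a hypersurface that is fibred over $A_{\mathbb R}$ in affine lines. The Mayer–Vietoris sequence reads
$$H_1(A_{\mathbb R})\to\langle\ell_+\rangle\oplus\langle\ell_-\rangle\to H_1(X_{\mathbb R})\to\widetilde H_0(A_{\mathbb R})\to0 .$$
The plane through $s$ and $\ell_\pm$ meets $X_{0\mathbb R}$ in the lift of $\ell_\pm$ and the solitary point $s$. Under the perturbation this point disappears for $\ell_+$ and becomes a vanishing circle for $\ell_-$. Hence $[\ell_+]=o$ and $[\ell_-]=o+\nu$.

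These two classes are independent, so the first arrow is zero. Therefore $k=m$, and every loop in $A_{\mathbb R}$ is contractible in $\mathbb{RP}^n$. In particular, $A$ contains no real line.

*Step 2: odd and even components.* We have $Q_{\mathbb R}=(S^{n-2}\times S^1)/\pm$. Its fundamental group is generated by any real line of $Q$. Such lines cover $Q_{\mathbb R}$, and each meets $A$ in three points counted with multiplicity. Call $A^i$ *odd* or *even* according to its intersection number with these lines. Then either there are three odd components and no others, or there is exactly one odd component, say $A^1$.

*Step 3: three odd components.* Here $k=3$ and $|\mathcal L|=7$. Any seven elements of $(\mathbb Z/2)^3$ that include $0$ form a ball, so we only need $0\in\mathcal L$.

A real tangent space of $A$ is a hyperplane in a space of signature $(n-2,1)$, so it contains a positive direction. A secant through two conjugate imaginary points, close to the tangent line in this direction, has its real locus in $\Omega_+$. It lifts to a line of class $[\ell_+]=o$, as required.

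*Step 4: one odd component.* The plane spanned by $s$ and a real line of $Q$ cuts out three lines through $s$. This shows that $\lambda_1=0$.

No real line of $Q$ meets two different even components, since it would meet $A$ at least five times. So $B$ does not vanish on $A^i\times A^j$ for distinct $i,j\ge2$. All the corresponding lines $l_{xy}$ therefore have one class $\lambda_{ij}\in V$.

Take points $x,y,z$ on three different even components. They span a plane on which $h_2$ is non-degenerate. Suppose that its signature is $(1,2)$, and let $\kappa$ be the conic that it cuts on $Q$. By Step 1, $A^1$ lifts homeomorphically to $S^{n-2}\times S^1$. A lift of $\kappa_{\mathbb R}$ and the great circle over a line of $Q$ are homologous there. Hence $\kappa$ meets $A^1$. It also meets each of the three even components at least twice. This gives seven intersections, so $\kappa\subset A$, which is impossible because $\kappa_{\mathbb R}$ is connected.

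So the signature is $(2,1)$. The parts of the secants $xy,yz,zx$ lying in $\Omega_-$ form a triangle inscribed in the conic, which is contractible. The parts lying in $\Omega_+$ form a loop homologous to $\ell_+$. Thus $[l_{xy}]+[l_{yz}]+[l_{zx}]=o$, that is,
$$\lambda_{ij}+\lambda_{jp}+\lambda_{pi}=0\qquad\text{for distinct } i,j,p\ge2 .$$
We can therefore choose $u_2,\dots,u_m\in V$, specializing to $\lambda_2,\dots,\lambda_m$, such that $\lambda_{ij}=u_i+u_j$. Put $u_1=\nu$.

Consider a limit on $X_0$ of real lines of a given class in $\mathcal L$. If the limit is a line $l_{xy}$ joining two different even components, the class is $u_i+u_j$. Otherwise, by 4.1, the class is congruent modulo $\nu$ to $0$ or to some $u_i$. Hence $\mathcal L\subset\{0,u_i,u_i+u_j:1\le i,j\le m\}$. Since $m=k$, Proposition 3.2.1 shows that the two sets coincide and that the $u_i$ form a basis. □

### 4.4. Proof of Theorem 2.1.1

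Part (1) is contained in Proposition 3.2.1. For $n\ge4$, part (2) follows from Lemmas 4.2.1 and 4.3.1.

Let $n=3$. If $k\le1$, then $\mathcal L=V$ by counting. Every class of threefolds with $k\ge2$ is adjacent to a cubic with a node of signature $(3,1)$ [FK4, §§4 and 7]. Lemma 4.2.1 applies to such a node. □

## 5. Periods and vanishing spheres

From now on, $n=4$ and $k\ge2$.

### 5.1. Monodromy in terms of lattices [FK2]

A *2-root* of $M$ is a vector of square 2. A *6-root* is a vector of square 6 whose products with $M$ are all divisible by 3. We use the following results of Voisin, Laza and Looijenga [Vo], [La], [Lo].

- Cubics with at worst simple singularities are stable. The period map identifies their moduli space with the arithmetic quotient of the complement of the mirrors of 6-roots.
- The 2-roots orthogonal to a period are the vanishing classes of the singular points.
- For non-singular cubics, every Hodge isometry preserving the polarization comes from a unique projective isomorphism.

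For a real cubic $\{h=0\}$, the residue of the standard real 5-form divided by $h^2$ is defined up to a positive factor. After a universal normalization it equals $\omega_++i\omega_-$ with $\omega_\pm\in M_\pm\otimes\mathbb R$. A mirror reflection changes its sign.

Let $P_\pm$ be the chamber containing $\omega_\pm$, cut out of a half of the negative cone by the mirrors of the roots of $M_\pm$. The lattice $M_-$ has no 6-roots. We regard $P=P_-$ as a chamber of $S$ and identify its *walls* with their $(-2)$-vectors. Write $\operatorname{Aut}P$ for its stabilizer in $O(S)$.

Let $\Gamma$ be the group of isometries of $M$ that commute with conjugation and preserve $P_+$ and $P_-$. Its elements are the pairs $(\phi_+,\phi_-)$ of chamber-preserving isometries of $M_\pm$ that agree on the 2-primary discriminants. Let $\epsilon\colon\Gamma\to\{\pm1\}$ be the action on the discriminant $\mathbb Z/3$ of $M$.

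**5.1.1. Proposition.** *Coarse monodromies act on $M$ precisely by the maps $\epsilon(\phi)\phi$, $\phi\in\Gamma$. The pure ones are those with $\epsilon(\phi)=1$. The projection $\Gamma\to\operatorname{Aut}P$ is onto.*

*Proof.* A monodromy fixes the polarization, so it acts trivially on the discriminant of $M$. It sends $(P_+,P_-)$ to $\pm(P_+,P_-)$, with the plus sign exactly when it is pure.

Conversely, let $\phi\in\Gamma$. The mirror of a root outside $M_+\cup M_-$ meets $P_+\times P_-$ in codimension $\geq2$. So $\omega$ and $\phi\omega$ can be joined in $P_+\times P_-$ by a path of periods of non-singular cubics. By the Torelli theorem these cubics are real. The last one is identified with $X$ by a real projective transformation, which produces the monodromy $\epsilon(\phi)\phi$.

For the last claim, note that every automorphism of the 2-primary discriminant form of $M_+$ lifts to $M_+$. In rank $\ge3$ this is [N1, Theorem 1.14.2]. In rank 2 we have $M_+=\langle-2\rangle\oplus\langle6\rangle$, and the only non-trivial automorphism is induced by the reflection in $(1,1)$. The map $-\mathrm{id}$ and the reflections in roots act trivially on the 2-primary discriminant. So the lift can be made to preserve $P_+$. □

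### 5.2. Walls and nodes

**5.2.1. Lemma.** *Let $v_1,\dots,v_p$, $p\le5$, be pairwise orthogonal walls of $P$. Then $X$ degenerates to a real cubic with $p$ real nodes whose vanishing classes are $\pm v_1,\dots,\pm v_p$.*

*Proof.* The walls meet along a face of $P$. Take $\omega^0_-$ inside this face and $\omega_+^0\in P_+$ very general. The only roots orthogonal to $\omega^0$ are the $\pm v_i$. So $\omega^0$ is the period of a $p$-nodal cubic $X_0$.

Deform $X$ so that its period tends to $\omega^0$. Suitable complex projective images of these cubics converge to $X_0$. The projective group acts properly on stable cubics. Hence a subsequence of the transported real structures converges to a real structure on $\mathbb P^5$ that preserves $X_0$.

Nearby real structures are conjugate by transformations close to the identity. So the convergence can be achieved by real projective transformations. After reflecting $X_0$ if necessary, these may be taken orientation preserving. The nodes are real because conjugation sends $v_i$ to $-v_i$. □

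Transporting back along the deformation, we represent each wall by a conjugation-invariant vanishing 4-sphere in $X$. Conjugation reverses its orientation. So its real part is a 3-sphere, a circle, or empty.

**5.2.2. Lemma.** *Let $\Sigma,\Sigma'$ be two such spheres. If one real part is a 3-sphere and the other is a circle, then $\Sigma\cdot\Sigma'\equiv\Sigma_{\mathbb R}\cdot\Sigma'_{\mathbb R}\pmod2$. In all other cases $\Sigma\cdot\Sigma'$ is even.*

*Proof.* If $\Sigma_{\mathbb R}=S^j$, the anti-invariant part of the normal bundle of $\Sigma$ along $S^j$ is isomorphic to $TS^j$. So the equivariant class of $\Sigma$ restricts to $w^j[\Sigma_{\mathbb R}]$ on $X_{\mathbb R}$. The localization formula gives
$$\Sigma\cdot\Sigma'\equiv\int_{X_{\mathbb R}}\frac{w^{j+j'}[\Sigma_{\mathbb R}][\Sigma'_{\mathbb R}]}{w^4+w_1w^3+\dots+w_4}\pmod 2 ,$$
where the $w_i$ are the Stiefel–Whitney classes of $X_{\mathbb R}$. For $j+j'=4$ this is the stated congruence. If $j=j'=1$, or if a real part is empty, the numerator vanishes. For $j=j'=3$ it vanishes because $H^1(S^3)=0$. □

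Thus, if two walls have odd product, one of them is a *neck wall* and the other is a *circle wall*. These types do not depend on the chosen spheres, and they are preserved by monodromy.

## 6. Comparison with K3 surfaces

### 6.1. Fixed curves [N2], [AN]

In this section we exclude the class $(0,3)_I$. In all other cases $S$ is the Picard lattice of a K3 surface $K$ with nef cone $P$. The walls are the smooth rational curves of $K$.

The surface carries an involution $\iota$ acting as $1$ on $S$ and as $-1$ on $S^\perp$. Its fixed locus consists of a curve $C$ of genus $g$ and $k$ rational curves. For an arbitrary K3 surface with a non-symplectic involution, the fixed locus determines the invariants $g$ and $k$ of the invariant lattice in the same way.

A smooth rational curve that is not fixed is pulled back from $K/\iota$ and meets the fixed locus in two points. We call it an *edge*. An edge joining $C$ to another fixed curve is a *leg*. If two smooth rational curves have product 1, exactly one of them is fixed.

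**6.1.1. Lemma.** *If the edges form a cycle of odd length on the fixed curves, then $\delta=1$.*

*Proof.* An invariant line bundle descends to $K/\iota$ after a twist by fixed curves. So $S$ is generated by fixed curves and pull-backs, and any two pull-backs have even product. The sum $x$ of the edges of the cycle therefore lies in $2S^*$, while $x^2\equiv2\pmod4$. □

Apart from the class $(3,2)_I$, we have $S=U\oplus R\oplus mA_1$, as listed below. All root lattices in $S$ are taken negative definite.

| $R$ | $D_4$ | $D_6$ | $E_7$ | $E_8$ | $E_8+D_4$ | $E_8+D_6$ | $E_8+E_7$ | $2E_8$ |
|---|---|---|---|---|---|---|---|---|
| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
| $g$ | $7-m$ | $6-m$ | $6-m$ | $6-m$ | $3-m$ | $2-m$ | $2-m$ | $2-m$ |

In addition, $R=2D_4,\ D_8,\ 3D_4,\ D_8+D_4,\ E_8+D_8$ with $m=0$ give the classes $(4,3)_I$, $(5,4)_I$, $(1,4)_I$, $(2,5)_I$, $(1,8)_I$, respectively.

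Accordingly, $K$ has an elliptic fibration with fibre class $\Phi$, a section $\sigma$, and reducible fibres of types $\widetilde R+m\widetilde A_1$. The involution $\iota$ is the fibrewise inversion. It fixes $\sigma$ and every second component of the fibres $\widetilde R$, including the branch vertices. This accounts for $k$ rational curves, all connected to $\sigma$ by edges. So $C$ is the curve of points of order 2, and $C\cdot\Phi=3$.

For the class $(3,2)_I$, the surface is a general $y^2=x(x^2+\alpha(t)x+\beta(t))$ with $\deg\alpha=4$ and $\deg\beta=8$ [vGS]. The rational fixed curves are the zero section and the section of order 2. Each of them has eight disjoint legs.

In all cases, the edges connect the $k+1$ fixed curves into a connected graph.

### 6.2. Necks as fixed curves

**6.2.1. Proposition.** *The rational fixed curves are neck walls. The group $\operatorname{Aut}P$ permutes the classes of the fixed curves. There is a bijection between these curves and $E$ that identifies this action with that of $G$.*

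*Proof.* For the class $(3,2)_I$, neither section can be a circle wall. Otherwise, by Lemmas 5.2.1 and 4.2.2, four of its legs would give four distinct elements of $E$.

In the other cases, all rational fixed curves have the same type by Lemma 5.2.2. Suppose that they are circle walls, so that the adjacent edges are neck walls.

If $k\le3$, the fibres $\widetilde R$ contain at least $k+2$ disjoint edges: four for $D_4$, five for $D_6$, and eight for $2D_4$. They give $k+2$ distinct elements of $E$, which is impossible.

If $k\ge4$, take a branch vertex of $\widetilde R$ and three adjacent edges. The edges give three distinct elements of $E$. By Lemma 5.2.2, all three equal 1 on the vanishing circle $\nu$ of the vertex. Then $\nu\ne0$ and $\nu\notin\mathcal L$, contrary to Lemma 4.3.1.

So each rational fixed curve $f$ gives an element $e_f\in E$. Each edge $c$ joining two different fixed curves gives a class $\nu_c\in V$, and $e_f(\nu_c)\equiv f\cdot c$. The incidence matrix of our connected graph has distinct rows, and any $k$ of them are independent. Hence the $\nu_c$ span $V$, and the $e_f$ are distinct and independent of all choices. If $g\ge1$, we assign the remaining element of $E$ to $C$.

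By Proposition 5.1.1, every $\phi\in\operatorname{Aut}P$ is induced, up to sign, by a monodromy. So $\phi(f)$ is a neck wall that has product 1 with another wall. If $\phi(f)$ were an edge, that other wall would be fixed, and hence also a neck wall, which is impossible. Thus $\phi$ permutes the rational fixed curves, and the monodromy sends $e_f$ to $e_{\phi(f)}$.

Finally, the sum of all fixed curves has product $-2$ with the fixed walls and $2$ with the edges. The walls span $S\otimes\mathbb Q$, so this sum is invariant. Hence $\phi(C)=C$ if $g\ge1$. □

We will also use the following observation. An automorphism of any K3 surface that commutes with a non-symplectic involution having invariant lattice $S$ yields an element of $G$. Indeed, it preserves the chamber of invariant ample classes, and the fixed curves persist under deformation of the pair.

## 7. The monodromy groups

### 7.1. The case $g\ge2$

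For the class $(3,2)_I$, translation by the section of order 2 exchanges the two rational fixed curves. So $G=\mathbb Z/2$.

In the other cases $R$ has at most two summands. The rational fixed curves and the edges between them form a chain $f_1,c_1,f_2,\dots,c_{k-1},f_k$. Since $C^2>0$, the walls orthogonal to $C$ form a negative definite configuration, so they are exactly the members of this chain. Therefore $G$ is either trivial or generated by the reversal of the chain. Moreover, an isometry that fixes $C$ and preserves the chain preserves $P$.

*Existence of the reversal.* If $g=2$, then $C^2=2$. Compose $x\mapsto(x\cdot C)C-x$ with the longest element of the Weyl group of the chain. The result fixes $C$ and reverses the chain.

Let $g=4$ and $k\le3$. The numbers of legs at $f_1,\dots,f_k$ contained in the fibres are:

- $(3,3)$ for $D_4+3A_1$;
- $(2,1,2)$ for $D_6+2A_1$;
- $(3,0,3)$ for $2D_4$.

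The chain and these legs generate $S$ and form a symmetric tree. Its symmetry defines an isometry, which fixes $C$ because it preserves the products of $C$ with the generators. For $g=3$ and $k\le3$, extend the first two isometries by the identity on the extra summand $A_1$.

*No reversal for $g\ge5$.* Here $R$ is irreducible and $\sigma=f_1$. A reversal would send $\Phi$ to a different elliptic pencil $\Phi'$, so that $\Phi\cdot\Phi'\ge2$. Let $\theta$ be the sum of the curves of the chain and $x=\Phi+\Phi'+\theta$. Then $x^2=2\Phi\cdot\Phi'+2\ge6$ and $x\cdot C=6$. The Hodge index theorem gives $6(2g-2)\le36$, that is, $g\le4$.

*No reversal for $g\ge3$ and $k\ge4$.* Here $R$ is $E_7$, $D_8$, $E_8$ or $E_8+D_4$. In each case a fibre contains a leg at an inner vertex of the chain other than its centre. This leg is disjoint from the rest of the chain. A reversal would give two such legs $c,c'$ at vertices $f_i,f_j$ with $1<i<j<k$. Put
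$$\Theta=c+c'+c_{i-1}+c_j+2(f_i+c_i+\dots+f_j).$$
Then $\Theta^2=2c\cdot c'\ge0$ and $\Theta\cdot C=2$. The Hodge index theorem forces $c\cdot c'=0$, so $\Theta$ is a fibre of an elliptic pencil. Thus $C$ has maps to $\mathbb P^1$ of degrees 2 and 3. Castelnuovo's inequality gives $g\le2$, a contradiction.

### 7.2. The case $g=1$

For the class $(1,4)_I$, the section, the three branch vertices and the edges joining them form a fibre $\widetilde E_6$ of the pencil $|C|$. So $G\subset\mathfrak S_3$. Permuting the summands of $3D_4$ gives equality.

For the other classes we use rational elliptic surfaces. The following configurations of singular fibres exist [P], [OS]:

- $I_k+(12-k)I_1$ for $k\le8$, with torsion-free Mordell–Weil group;
- $I_8+4I_1$ with torsion $\mathbb Z/2$, and $I_9+3I_1$ with torsion $\mathbb Z/3$;
- $I_{k-1}+I_2+(11-k)I_1$ for $2\le k\le8$, with torsion-free Mordell–Weil group.

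Each family has $9-k$ moduli. Since $E_8$ is unimodular, the image of the Mordell–Weil group in the product of the component groups of the fibres is the annihilator of the torsion. In particular, it is the whole product in the torsion-free cases.

Take a surface of one of the first two kinds, and make a quadratic base change branched at $I_k$ and at a smooth fibre. We get a K3 surface with a fibre $I_{2k}$. Its deck involution fixes an elliptic fibre $C$ and every second component of $I_{2k}$, so its invariants are $(1,k)$. The family has $10-k=20-r$ moduli. So a very general member has Picard lattice $S$, and all its sections come from the rational surface.

The sections meet exactly the fixed components with indices in $\mu\mathbb Z/k\mathbb Z$, where $\mu$ is the order of the torsion. The group $\operatorname{Aut}P$ preserves the pencil $|C|$, the cycle $I_{2k}$ and this set of components. Conversely, translations and the inversion realize all maps $i\mapsto\pm i+t$ with $t\in\mu\mathbb Z/k\mathbb Z$.

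If $\mu=1$, there is a triangle of edges through $C$, so $\delta=1$ by Lemma 6.1.1. The family with $k=8$ and $\mu=2$ has a different chamber, so it represents $(1,8)_I$.

### 7.3. The case $g=0$, $\delta=1$

Let $k\le8$. Make a quadratic base change branched at $I_k$ and $I_1$, or at $I_{k-1}$ and $I_2$, using the torsion-free families. Both constructions give involutions with $k+1$ rational fixed curves. The value of $\delta$ is in doubt only for $k=7$. There it equals 1 by Lemma 6.1.1: the first model has a cycle of length 7, and in the second, two sections and an edge of a fibre form a triangle.

Translations in the first model give a $k$-cycle in $G$. In the second they give a transposition and, for $k\ge3$, a permutation without fixed points. For $k=2$, a permutation without fixed points comes from the double plane branched along three conics that are cyclically permuted by a projective transformation.

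Thus $G$ is transitive, and the $k$-cycle makes it doubly transitive. Since it contains a transposition, $G=\mathfrak S_{k+1}$.

Let $k=9$. The double cover of the quintic del Pezzo surface branched along its ten lines shows that $G$ contains $\mathfrak S_5$, acting as on the Petersen graph.

On the other hand, $S$ is the even sublattice of the odd unimodular lattice $I_{1,19}$, and the two lattices have the same isometries. By [VK], the reflection subgroup has index 120 in the group of isometries preserving the positive half-cone. Hence $\operatorname{Aut}P$ has a subgroup of index 120 generated by reflections in vectors $u\in I_{1,19}$ of square $-1$.

Such a reflection is $x\mapsto x+2(x\cdot u)u$, so it acts trivially on $S/2S^*$. The fixed curves are distinct in this quotient, as their products with the edges show. Therefore $|G|\le120$, and $G=\mathfrak S_5$.

### 7.4. The class $(0,3)_I$

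Here $S=U(2)\oplus3D_4$. Choose the chamber adjacent to an isotropic generator of $U(2)$. Its walls through this cusp form three diagrams $\widetilde D_4$, with centres $f_1,f_2,f_3$ and twelve leaves. Permutations of the summands preserve the chamber, so the centres all have the same type.

If the centres were circle walls, five leaves would give five distinct elements of $E$. So the centres are neck walls. They give distinct elements $e_1,e_2,e_3\in E$, on which $G$ induces $\mathfrak S_3$. A leaf $c_i$ adjacent to $f_i$ is a circle wall, whose class in $V$ is the subset $\{0,i\}$.

Suppose that $G=\mathfrak S_4$. Then there is a circle wall $c$ of class $\{1,2\}$. By Lemma 5.2.2, the vector $x=c+c_1+c_2$ has even products with all centres and leaves. It also has even products with $U(2)$. So $x\in2S^*$, while $x^2\equiv2\pmod4$ by the same lemma. This contradicts $\delta=0$. Hence $G=\mathfrak S_3$.

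### 7.5. Pure monodromy

**7.5.1. Proposition.** $G^0=G$.

*Proof.* For chiral cubics there is nothing to prove. The achiral ones fall into three cases.

*(a) $g\ge1$, and the class is not $(1,4)_I$.* Here $M_+\cong L\oplus A_2$, with $A_2$ positive definite. The lattice $L(-1)$ is the invariant lattice of a K3 involution with invariants $(20-r,d,\delta)$. This follows from Nikulin's list and the uniqueness theorem [N1, Theorem 1.14.2]. The fixed locus of that involution contains a curve of genus $k+1\ge3$. So the stabilizer of a chamber of $L$ is finite [N2], [AN].

Given $\phi_-\in\operatorname{Aut}P$, choose, as in Proposition 5.1.1, an isometry $\phi$ of $L$ that preserves a chamber and matches $\phi_-$ on the discriminant. It has finite order, so it fixes an interior vector $x$ of this chamber.

All roots of $L\oplus A_2$ orthogonal to $x$ lie in $A_2$. For 2-roots this holds because $x^\perp$ is even and positive definite, and $x$ is interior. For 6-roots it holds because the $L$-component is divisible by 3. Hence $\phi\oplus\mathrm{id}$ preserves every chamber adjacent to $x$, and we may take one of them for $P_+$. The pair $(\phi\oplus\mathrm{id},\phi_-)$ lies in $\Gamma$ and has $\epsilon=1$.

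*(b) The classes $(1,4)_I$ and $(0,3)_I$.* Here $M_+$ is $U\oplus E_6(2)$ or $U(2)\oplus E_6(2)$ [FK5]. A generic negative vector in the real span of the first summand is orthogonal to no root. So $\mathrm{id}\oplus(-\mathrm{id})$ preserves a chamber. It acts trivially on the 2-primary discriminant and has $\epsilon=-1$. Thus some monodromy that is not pure acts trivially on $E$, and $G^0=G$.

*(c) $g=0$, $\delta=1$ and $k\le7$.* The second family in 7.3 has $9-k=20-r$ moduli, so its very general member has Picard lattice $S$. The translation that gives a transposition is symplectic. It therefore acts trivially on $S^\perp$, and hence on the discriminant of $S$. Pairing it with the identity of $M_+$ gives a pure monodromy. The normal subgroup $G^0\subset\mathfrak S_{k+1}$ thus contains a transposition, so it is the whole group. □

## 8. Proof of the main theorems

### 8.1. Proof of Theorem 2.3.1

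Combine 7.1–7.4 with Proposition 7.5.1. □

### 8.2. Proof of Theorem 2.3.2

The numbers of orbits on two-element subsets of $E$ are as follows.

| group | orbits |
|---|---|
| trivial | $\binom{k+1}2$ |
| reversal of the chain | $\lfloor(k+1)^2/4\rfloor$ |
| $g=1$, $\mu=1$ | $1+\lfloor k/2\rfloor$ |
| classes $(1,4)_I$, $(1,8)_I$, $(1,9)$ | $4$, $8$, $10$ |
| $\mathfrak S_{k+1}$ | $1$ |
| classes $(0,3)_I$, $(0,9)$ | $2$, $2$ |

By Corollary 2.1.2, adding 1 gives Table 1, whose entries sum to 378. The classes with $k\le1$ contribute $13+2\cdot13=39$. So there are 417 coarse classes.

Since $G^0=G$, a coarse class of pairs splits into two pure classes exactly when $X$ is chiral. The rows with $k\ge5$ sum to 234. Their achiral entries sum to $2+2+2+10=16$. Hence 218 coarse classes split, and there are $417+218=635$ pure classes. □

## 9. Concluding remarks

### 9.1. Several marked lines

Theorems 2.1.1 and 2.3.1 also classify real cubic fourfolds with any number $N$ of labelled real lines, when no incidence conditions are imposed. Over a given class of $X$, the classes are the monodromy orbits in $\mathcal L^N$.

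### 9.2. Other dimensions

For $n=3$, Corollary 2.1.2 splits the 18 classes of [FK4] into 9 classes with $\lambda(l)=0$ and 9 orbits of two-element subsets. For $n\ge5$ we obtain the classification only relative to the class of $X$ and its group $G$. We do not determine these groups, and an explicit list would also require a deformation classification of the cubics themselves.

## References

[AK] A. Altman, S. Kleiman, *Foundations of the theory of Fano schemes*, Compositio Math. 34 (1977).

[AN] V. Alexeev, V. Nikulin, *Del Pezzo and K3 surfaces*, MSJ Memoirs 15 (2006).

[FK1] S. Finashin, V. Kharlamov, *Deformation classes of real four-dimensional cubic hypersurfaces*, J. Algebraic Geom. 17 (2008).

[FK2] S. Finashin, V. Kharlamov, *On the deformation chirality of real cubic fourfolds*, arXiv:0804.4882.

[FK3] S. Finashin, V. Kharlamov, *Topology of real cubic fourfolds*, J. Topol. 3 (2010).

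[FK4] S. Finashin, V. Kharlamov, *Deformation classification of real non-singular cubic threefolds with a marked line*, arXiv:1803.00535.

[FK5] S. Finashin, V. Kharlamov, *Chirality of real non-singular cubic fourfolds and their pure deformation classification*, arXiv:1905.09032.

[GS] S. Galkin, E. Shinder, *The Fano variety of lines and rationality problem for a cubic hypersurface*, arXiv:1405.5154.

[vGS] B. van Geemen, A. Sarti, *Nikulin involutions on K3 surfaces*, Math. Z. 255 (2007).

[I] I. Itenberg, *Groups of monodromy of non-singular curves of degree 6*, in: Real analytic and algebraic geometry (Trento, 1992), de Gruyter, 1995.

[KR] V. Kharlamov, R. Răsdeaconu, *On the Smith–Thom deficiency of Hilbert squares*, arXiv:2310.19120.

[Kr1] V. Krasnov, *Rigid isotopy classification of real three-dimensional cubics*, Izv. Math. 70 (2006).

[Kr2] V. Krasnov, *The topological classification of Fano surfaces of real three-dimensional cubics*, Izv. Math. 71 (2007).

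[Kr3] V. Krasnov, *Equivariant topological classification of the Fano varieties of real four-dimensional cubics*, Math. Notes 85:4 (2009).

[Kr4] V. Krasnov, *On the Fano variety of a class of real four-dimensional cubics*, Math. Notes 85:5 (2009).

[La] R. Laza, *The moduli space of cubic fourfolds via the period map*, Ann. of Math. 172 (2010).

[Lo] E. Looijenga, *The period map for cubic fourfolds*, Invent. Math. 177 (2009).

[MP] C. McCrory, A. Parusiński, *Virtual Betti numbers of real algebraic varieties*, C. R. Math. Acad. Sci. Paris 336 (2003).

[N1] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR-Izv. 14 (1980).

[N2] V. Nikulin, *Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections*, J. Soviet Math. 22 (1983).

[OS] K. Oguiso, T. Shioda, *The Mordell–Weil lattice of a rational elliptic surface*, Comment. Math. Univ. St. Pauli 40 (1991).

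[P] U. Persson, *Configurations of Kodaira fibers on rational elliptic surfaces*, Math. Z. 205 (1990).

[VK] E. Vinberg, I. Kaplinskaya, *The groups $O_{18,1}(\mathbb Z)$ and $O_{19,1}(\mathbb Z)$*, Soviet Math. Dokl. 19 (1978).

[Vo] C. Voisin, *Théorème de Torelli pour les cubiques de $\mathbb P^5$*, Invent. Math. 86 (1986).
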